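\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\ord{\operatorname{ord}}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcounter{noteno}
\newenvironment{note}{\refstepcounter{noteno}%
  \medbreak\noindent{\bf Note~\thenoteno.}}%
  {\hfill{\Large $\lhd$}\medbreak}

\begin{document}

\title[Hypertranscendence of multiplicative sequences]{\bf On the
hypertranscendence of the M\"obius function, Euler's totient, and other
multiplicative sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the power series $\sum\mu(n)z^n$, $\sum\varphi(n)z^n$ and
$\sum\mu(n)^2z^n$ satisfy no algebraic differential equation. This answers,
for these and many other arithmetic functions, a question of Gerhold
[\emph{Acta Arith.} {\bf 142} (2010)]. The reason is a general constraint.
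If a multiplicative integer sequence of polynomial growth has a
differentially algebraic generating function, and its Euler factors are
rational functions of bounded degree, then all but finitely many of these
factors are reciprocals of polynomials, as they are for Dirichlet characters
and modular eigenforms. The proof is unconditional and rests on a $p$-adic
argument at one large prime.
\end{abstract}

\maketitle

\begin{small}
\begin{flushright}
{\sl Such functions as $\sum\mu(n)x^n$, $\sum\phi(n)x^n$,
$\sum\Lambda(n)x^n$\\ are extremely difficult to handle.}\\[2mm]
{\sc --- G. H. Hardy and E. M. Wright}, as quoted in~\cite{Gerhold10}
\end{flushright}
\end{small}

\section*{Introduction}

A formal power series $f(z)$ is \emph{differentially algebraic}, or
\emph{D-algebraic}, if
\[
P\bigl(z,f(z),f'(z),\ldots,f^{(r)}(z)\bigr)=0
\]
for some nonzero polynomial $P$ with complex coefficients. Otherwise it is
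\emph{hypertranscendental}. Holonomic series correspond to equations that are
linear in $f$ and its derivatives. The D-algebraic class is closed under sums,
products, quotients, differentiation, and the substitutions $z\mapsto cz^k$;
see Rubel's survey~\cite{Rubel89}.

Flajolet, Gerhold and Salvy~\cite{FGS05} showed how the singularities of a
generating function can certify that it is not holonomic. For integer
sequences of polynomial growth, the P\'olya--Carlson theorem settles that
matter completely: the series is rational or has a natural boundary.
Nonlinear equations are much harder to exclude, as Pak stresses
in~\cite[\S2.1]{Pak18}. A natural boundary is no obstacle to them. For
instance, the series $\sum\sigma(n)z^n$ and $\sum\tau(n)z^n$, built on the sum
of divisors and on Ramanujan's function, are D-algebraic because they are
(quasi)modular forms~\cite{Zagier08}.

Gerhold~\cite[\S5]{Gerhold10} asked whether the generating functions of the
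classical arithmetic functions can satisfy an algebraic differential equation.
Here is the answer for three of the most basic ones.

\begin{proposition}\label{prop-mu}
The generating functions of the M\"obius function, of Euler's totient, and of
the squarefree numbers,
\[
\sum_{n\ge1}\mu(n)z^n,\qquad \sum_{n\ge1}\varphi(n)z^n,\qquad
\sum_{n\ge1}\mu(n)^2z^n,
\]
are hypertranscendental.
\end{proposition}

What separates $\varphi$ from $\sigma$ can be read off their Euler products.
Call a sequence $(a_n)_{n\ge1}$ \emph{admissible} if it consists of integers,
is multiplicative ($a_1=1$, and $a_{mn}=a_ma_n$ for coprime $m,n$), and
satisfies $|a_n|\le n^A$ for some constant $A\ge0$. Its generating function
and its \emph{Euler factor} at a prime $p$ are
\[
f(z)=\sum_{n\ge1}a_nz^n,\qquad E_p(X)=\sum_{k\ge0}a_{p^k}X^k .
\]
The Euler factor of $\sigma$ is $1/((1-X)(1-pX))$, which has no zero. That of
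$\varphi$ is $(1-X)/(1-pX)$, which has one.

\begin{proposition}\label{prop-zero}
Let $(a_n)$ be admissible. Suppose that, for infinitely many primes~$p$, one
has $E_p=U_p/V_p$, where $U_p,V_p$ are coprime polynomials whose degrees are
bounded independently of $p$, and $U_p$ is not constant. Then $f$ is
hypertranscendental.
\end{proposition}

The \emph{Dirichlet inverse} of $(a_n)$ is the multiplicative sequence $(b_n)$
whose Euler factors are the $1/E_p$. Harris and Sibuya~\cite{HaSi85} proved
that a series and its reciprocal can both be holonomic only when the
logarithmic derivative is algebraic. For Dirichlet inverses and nonlinear
equations, only the trivial case survives.

\begin{proposition}\label{prop-inv}
Let $(a_n)$ be admissible and different from $(1,0,0,\ldots)$. The generating
functions of $(a_n)$ and of its Dirichlet inverse are not both D-algebraic.
\end{proposition}

All three statements follow from one constraint, which assumes nothing about
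the shape of the Euler factors.

\begin{main}
Let $(a_n)$ be an admissible sequence whose generating function is
D-algebraic. There is a constant $C$ such that, for every prime $p$, the power
series $1/E_p(X)$ has at most $C$ nonzero coefficients in degrees
$0,1,\ldots,p$.
\end{main}

The closest earlier results known to us concern linear equations.
S\'ark\"ozy~\cite{Sarkozy78} determined the multiplicative sequences with a
rational generating function. B\'ezivin~\cite{Bezivin95} and Bell, Bruin and
Coons~\cite{BBC12} determined those with a holonomic one: they are eventually
zero or of the form $n^k\chi(n)$ with $\chi$ periodic. Bell and
Smertnig~\cite{BeSm26} have recently treated linear Mahler equations. The
irrationality and transcendence of series such as those of
Proposition~\ref{prop-mu} are the subject of~\cite{BLS05,BoCo09}.

\smallskip

Our proof looks in two ways at the \emph{$p$-depletion} of $f$,
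\[
g(z)=\sum_{p\nmid n}a_nz^n,
\]
for one large prime $p$. Write $\theta=z\,d/dz$. First, $g$ is congruent,
modulo a high power of $p$, to a polynomial in $\theta$ applied to $f$. If $f$
is D-algebraic, a dimension count then shows that $g$ satisfies, modulo that
power of $p$, a differential equation of bounded order and of degree small
compared with~$p$. Second, multiplicativity gives
\begin{equation}\label{hecke}
g(z)=\sum_{k\ge0}b_{p^k}\,f\bigl(z^{p^k}\bigr).
\end{equation}
Indeed, for $p\nmid m$, the coefficient of $z^{p^lm}$ on the right is
$a_m\sum_{k\le l}b_{p^k}a_{p^{l-k}}$, which is $a_m$ if $l=0$ and $0$
otherwise. In equations of small degree, the series
$f(z),f(z^p),f(z^{p^2}),\ldots$ behave like functions of independent
variables. A sum of many of them satisfies no such equation, even
approximately. So the sum in~\eqref{hecke} must be short.

\begin{note}
For Ramanujan's function, the identity~\eqref{hecke} has at most three terms:
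$g(z)=f(z)-\tau(p)f(z^p)+p^{11}f(z^{p^2})$. For the M\"obius function it reads
$g(z)=f(z)+f(z^p)+f(z^{p^2})+\cdots$. This difference is all that we exploit.
An asymptotic approach to $\sum\mu(n)z^n$ would face the difficulty that its
growth as $z\to1^-$ encodes the Riemann hypothesis~\cite[\S2]{Gerhold10}. We
need no information on the zeros of~$\zeta$.
\end{note}

\section{Methods}

For a series $f$, put $f_i=\theta^if$. For a polynomial $Q$ in the variables
$y_0,y_1,\ldots$, put $Q[f]=Q(f_0,f_1,\ldots)$. Degrees are total degrees, and
$\ord$ is the order of vanishing at $z=0$. When $f\in\Q[[z]]$ is understood,
set
\[
\F(n,D)=\bigl\{Q[f]\ :\ Q\in\Q[y_0,\ldots,y_n],\ \deg Q\le D\bigr\}.
\]

The differential equation enters only through the following multiplicity
estimate. Sharper estimates of this kind, under an additional hypothesis, are
due to Nesterenko~\cite{Nesterenko96}, and bounds obtained by differential
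elimination are due to van der Hoeven and Shackell~\cite{HoSh06}. We use the
elimination strategy and claim no novelty for the statement. A full proof is
included because we need the exponent to be independent of~$n$.

\begin{theorem}[Multiplicity estimate]\label{thm-mult}
Let $f\in\Q[[z]]$ be nonconstant and D-algebraic. There is an integer
$\kappa\ge1$ such that, for all positive integers $n,D$ with $nD\ge2$, every
nonzero $u\in\F(n,D)$ satisfies
\[
\ord u<(nD)^\kappa .
\]
In particular, $\dim\F(n,D)\le(nD)^\kappa$.
\end{theorem}

\begin{proof}
The field $\C(z,f,f',\ldots)$ has finite transcendence degree over $\C$. So the
$f_i$ are algebraically dependent over $\C$, and hence over $\Q$, since their
coefficients are rational. Let $r\ge1$ be minimal such that $f_0,\ldots,f_r$
are dependent. Their relations are the multiples of one irreducible polynomial
$P\in\Q[y_0,\ldots,y_r]$, of degree $d$ say. The series
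$s=(\partial P/\partial y_r)[f]$ is nonzero.

For $-1\le m\le r$, let $w_m(D)$ be the largest order of a nonzero element of
$\F(m,D)$, where $\F(-1,D)=\Q$. It is finite, as the space has finite
dimension.

\smallskip
\emph{Reduction to $n=r$.} Differentiating $P[f]=0$ shows that
$s\,\theta f_r\in\F(r,d)$. Hence the derivation $s\theta$ maps $\F(r,D)$ into
$\F(r,D+d)$. The series $u_i=s^{2i}f_i$ satisfy
\[
u_{i+1}=s\cdot s\theta u_i-2i\,u_i\cdot s\theta s,
\]
so that $u_i\in\F(r,1+2di)$. It follows that
$s^{2nD}\F(n,D)\subset\F(r,3dnD)$. A nonzero element of $\F(n,D)$ therefore has
order at most $w_r(3dnD)$.

It remains to prove, by induction on $m\le r$, that $w_m(D)$ is bounded by a
polynomial in $D$. We have $w_{-1}=0$. Let $m\ge0$. Orders add under
multiplication, so it suffices to bound $\nu=\ord Q[f]$ when
$Q\in\Q[y_0,\ldots,y_m]$ is irreducible, involves $y_m$, has degree at most
$D$, and $Q[f]\ne0$.

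\smallskip
\emph{Elimination.} Let $R\in\Q[y_0,\ldots,y_m]$ not be divisible by $Q$. The
ideal $(Q,R)$ contains a nonzero polynomial in $y_0,\ldots,y_{m-1}$ of degree
at most $2D\deg R$: take the resultant in $y_m$, or $R$ itself if it is free
of $y_m$. This polynomial does not vanish at $f$, because $m-1<r$. Therefore
\begin{equation}\label{elim}
\min\bigl(\nu,\ \ord R[f]\bigr)\le w_{m-1}(2D\deg R).
\end{equation}
If $m=r$, the choice $R=P$ finishes the proof. Assume that $m<r$, and put
$S=\partial Q/\partial y_m$ and $w=w_{m-1}(2D^2)$. By~\eqref{elim}, either
$\nu\le w$, and we are done, or
\begin{equation}\label{sep}
\ord S[f]\le w,
\end{equation}
which we assume from now on.

Let $\theta$ act on polynomials as the derivation with $\theta y_i=y_{i+1}$.
For $j\ge1$ we have $\theta^jQ=Sy_{m+j}+T_j$, where $T_j$ involves only
$y_0,\ldots,y_{m+j-1}$ and has degree at most~$D$. Thus, if
$H\in\Q[y_0,\ldots,y_{m+j}]$ has degree at most $e$, then $S^eH$ is congruent
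modulo $\theta^jQ$ to a polynomial in $y_0,\ldots,y_{m+j-1}$ of degree at most
$eD$. Removing $y_r,\ldots,y_{m+1}$ from $P$ in this way gives
\[
S^kP=R+\sum_{j=1}^{r-m}A_j\,\theta^jQ,
\]
with polynomials $A_j$, with $k\le rdD^r$, and with $R\in\Q[y_0,\ldots,y_m]$ of
degree at most $dD^r$. Since $\theta$ does not decrease orders, evaluation at
$f$ gives $\ord R[f]\ge\nu$. If $Q$ does not divide $R$, then
$\nu\le w_{m-1}(2dD^{r+1})$ by~\eqref{elim}. The remaining case is that of an
identity
\begin{equation}\label{divides}
S^kP=\sum_{j=0}^{r-m}A_j\,\theta^jQ .
\end{equation}

\smallskip
\emph{Linearisation.} To a polynomial $H$ attach the operator
$L_H=\sum_i(\partial H/\partial y_i)[f]\,\theta^i$, so that
$H[f+\epsilon u]=H[f]+\epsilon L_Hu+O(\epsilon^2)$. Put
$M=\sum_jA_j[f]\,\theta^j$. Evaluating and linearising~\eqref{divides} at $f$,
we obtain
\begin{equation}\label{lin}
M\bigl(Q[f]\bigr)=0,\qquad
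S[f]^kL_P=ML_Q+\sum_{j}\theta^j\bigl(Q[f]\bigr)\,L_{A_j}.
\end{equation}
All the coefficients of the last sum have order at least $\nu$.

A nonzero operator $L\in\Q[[z]][\theta]$ can be written uniquely as
$z^{o(L)}\bigl(I_L(\theta)+zL'\bigr)$, with $I_L$ a nonzero polynomial over
$\Q$ and $L'\in\Q[[z]][\theta]$. If $Lu=0$ and $u\ne0$, then $I_L(\ord u)=0$.
From $\theta z^o=z^o(\theta+o)$ we get the product rule
\[
I_{L_1L_2}(X)=I_{L_1}\bigl(X+o(L_2)\bigr)\,I_{L_2}(X).
\]
The operator $L_P$ is nonzero, because $s\neq0$. Suppose that
$\nu>kw+o(L_P)$. By~\eqref{sep} and~\eqref{lin}, the operator $M$ is then
nonzero, and $I_M(X+o(L_Q))\,I_{L_Q}(X)$ is a nonzero constant multiple of
$I_{L_P}(X)$. The first equation of~\eqref{lin} gives $I_M(\nu)=0$. So
$\nu-o(L_Q)$ is a root of the fixed polynomial $I_{L_P}$. As $o(L_Q)\le w$
by~\eqref{sep}, we get $\nu\le w+O(1)$.

In every case $\nu$ is polynomially bounded in $D$, which completes the
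induction. The bound on the dimension follows, since an element of $\F(n,D)$
is determined by its first $(nD)^\kappa$ coefficients.
\end{proof}

Suppose that the exponents $n_1<n_2<\cdots$ occurring in such a series $f$ are
infinite in number. The series $(\theta-n_1)\cdots(\theta-n_{m-1})f$ lies in
$\F(m,1)$ and has order $n_m$. Hence
\begin{equation}\label{gaps}
n_m<m^\kappa\qquad(m\ge2).
\end{equation}

\begin{note}
The third series of the epigraph is the easy one. Its even part is
$(\log2)\sum_{k\ge1}z^{2^k}$. This is classically
hypertranscendental~\cite{Rubel89}, as~\eqref{gaps} confirms. Hence
$\sum\Lambda(n)z^n$ is hypertranscendental.
\end{note}

We now turn to arithmetic. A polynomial with integer coefficients is
\emph{primitive} if its coefficients have greatest common divisor~$1$. The
approximation of a depletion by polynomials in $\theta$ is borrowed from
Serre's theory of $p$-adic modular forms~\cite{Serre73}. What matters here is
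that precision $p^\ell$ can be reached with a degree polynomial in $p$
and~$\ell$.

\begin{theorem}[Congruences for depletions]\label{thm-cong}
Let $f\in\Z[[z]]$ be nonconstant and D-algebraic, with $\kappa$ as in
Theorem~\ref{thm-mult}. Let $g$ be its $p$-depletion, and let $N,D,\ell$ be
positive integers such that
\begin{equation}\label{count}
\binom{N+D}{N}>\bigl((N+\ell^2p)D\bigr)^\kappa .
\end{equation}
Then there is a primitive $Q\in\Z[y_0,\ldots,y_{N-1}]$ of degree at most $D$
with $Q[g]\equiv0\pmod{p^\ell}$.
\end{theorem}

\begin{proof}
The polynomial
\[
\Phi(X)=1-\bigl(1-X^{\ell(p-1)}\bigr)^\ell
\]
has degree less than $\ell^2p$. Modulo $p^\ell$, we have $\Phi(n)\equiv0$ if
$p\mid n$, and $\Phi(n)\equiv1$ otherwise, by Fermat's theorem. Hence
$h=\Phi(\theta)f$ is congruent to $g$ modulo $p^\ell$.

The $\binom{N+D}{N}$ monomials of degree at most $D$ in
$h,\theta h,\ldots,\theta^{N-1}h$ belong to $\F(N+\ell^2p,D)$.
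By~\eqref{count} and Theorem~\ref{thm-mult}, they are linearly dependent
over~$\Q$. So $Q[h]=0$ for a primitive $Q$ of degree at most $D$, and
$Q[g]\equiv Q[h]=0$.
\end{proof}

The last theorem goes in the opposite direction. Fix a prime $p$. Let $u$ be a
power series, in one or several variables, whose coefficients are rational
with bounded denominators. We write $v(u)$ for the least $p$-adic valuation of
a coefficient of $u$, with $v(0)=\infty$. Power series over $\mathbb F_p$ form
an integral domain, so $v(uu')=v(u)+v(u')$. By Cramer's rule, if $\mathbf M$
is a square matrix of series with integer coefficients, then
\begin{equation}\label{cramer}
\mathbf M\mathbf x=\mathbf y\quad\Longrightarrow\quad
\min_j v(\mathbf y_j)\le\min_i v(\mathbf x_i)+v(\det\mathbf M).
\end{equation}

\begin{theorem}[Separation of scales]\label{thm-sep}
Let $f=\sum_{n\ge1}a_nz^n\in\Z[[z]]$ be D-algebraic, with $a_1=1$ and
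$|a_n|\le n^A$, and let $\kappa$ be as in Theorem~\ref{thm-mult}. Let $N\ge2$
and $D\ge1$, and let $p\ge(ND)^\kappa$ be a prime. Consider a series
\[
g(z)=\sum_{j=1}^{N}e_j\,f\bigl(z^{p^{k_j}}\bigr)+t\bigl(z^{p^{k_{N+1}}}\bigr),
\]
where $0\le k_1<\cdots<k_{N+1}$ are integers, the $e_j$ are nonzero integers,
and $t\in\Z[[z]]$ is arbitrary. Then every primitive
$Q\in\Z[y_0,\ldots,y_{N-1}]$ of degree at most $D$ satisfies
\[
v\bigl(Q[g]\bigr)\le D\sum_{j=1}^N\bigl(v(e_j)+Nk_j\bigr)+N(A+N+2)Dp .
\]
\end{theorem}

\begin{proof}
Introduce independent variables $z_1,\ldots,z_{N+1}$, and set
\[
G_i=\sum_{j=1}^Ne_j\,p^{ik_j}f_i(z_j)+p^{ik_{N+1}}(\theta^it)(z_{N+1}),
\qquad G=(G_0,\ldots,G_{N-1}).
\]
The substitution $z_j=z^{p^{k_j}}$ turns $G_i$ into $\theta^ig$, and $Q(G)$
into $Q[g]$. We first bound $v(Q(G))$, and then control the effect of the
substitution.

\smallskip
\emph{Independent variables.} For $H\in\Z[y_0,\ldots,y_{N-1}]$ and
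$1\le j\le N$, the chain rule gives
\[
z_j\frac{\partial}{\partial z_j}H(G)
=\sum_{i=0}^{N-1}e_j\,p^{ik_j}f_{i+1}(z_j)\,\frac{\partial H}{\partial y_i}(G).
\]
Each $f_{i+1}(z)$ has the form $z+O(z^2)$. In the determinant of this linear
system, the coefficient of $z_1\cdots z_N$ is therefore the Vandermonde product
\[
e_1\cdots e_N\prod_{1\le j<l\le N}\bigl(p^{k_l}-p^{k_j}\bigr).
\]
Its valuation is at most $J:=\sum_{j\le N}(v(e_j)+Nk_j)$. The operators
$z_j\,\partial/\partial z_j$ do not decrease $v$, so~\eqref{cramer} yields
\begin{equation}\label{descent}
v\bigl(H(G)\bigr)\le v\Bigl(\frac{\partial H}{\partial y_i}(G)\Bigr)+J
\qquad(0\le i<N).
\end{equation}
Among the terms of $Q$ whose coefficient is prime to $p$, choose one, say
$cy^\alpha$, of largest degree. The partial derivative $\partial^\alpha Q$ is
congruent modulo $p$ to the constant $c\,\alpha!$, which is prime to $p$
because $D<p$. Thus $v((\partial^\alpha Q)(G))=0$. At most $D$ applications
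of~\eqref{descent} now give
\begin{equation}\label{indep}
v\bigl(Q(G)\bigr)\le DJ .
\end{equation}

\smallskip
\emph{Two scales.} Let $u_1,\ldots,u_T$ be a basis of $\F(N,D)$ consisting of
monomials in $f_0,\ldots,f_N$. These series have integer coefficients. By
Theorem~\ref{thm-mult}, they remain linearly independent modulo $z^p$. So
$T\le p$, and there are exponents $m_1,\ldots,m_T<p$ such that the integer
\[
\Delta=\det\bigl([z^{m_l}]u_i\bigr)_{1\le i,l\le T}
\]
is nonzero. Each entry is a sum of at most $p^D$ products of at most $D$
factors, each of absolute value at most $p^{A+N}$. Hence
$|\Delta|\le T!\,p^{(A+N+1)DT}$, and
\[
v(\Delta)\le\delta:=(A+N+2)Dp .
\]
We claim that, for all series $W_1,\ldots,W_T$ with bounded denominators,
\begin{equation}\label{peel}
v\Bigl(\sum_{i=1}^Tu_i(x)\,W_i(x^p)\Bigr)\le\min_iv(W_i)+\delta .
\end{equation}
Write $u_i(x)=\sum_{m=0}^{p-1}x^mu_{i,m}(x^p)$. In the sum on the left
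of~\eqref{peel}, the coefficients whose index is congruent to $m_l$ modulo $p$
are those of the series $\sum_iu_{i,m_l}W_i$. So the left side is at most
$\min_lv(\sum_iu_{i,m_l}W_i)$. The determinant of the matrix $(u_{i,m_l})$ has
constant term $\Delta$, hence valuation at most $\delta$. The claim follows
from~\eqref{cramer}.

\smallskip
\emph{All the scales.} Expanding $Q(G)$, we can write
\[
Q(G)=\sum_{\mathbf i=(i_1,\ldots,i_N)}u_{i_1}(z_1)\cdots u_{i_N}(z_N)\,
c_{\mathbf i}(z_{N+1}),
\]
where the series $c_{\mathbf i}$ have bounded denominators. Since the $u_i$
have integer coefficients, $\min_{\mathbf i}v(c_{\mathbf i})\le v(Q(G))$.
For $0\le j\le N$, put
\[
Y_{i_1,\ldots,i_j}=\sum_{i_{j+1},\ldots,i_N}
c_{\mathbf i}\bigl(z^{p^{k_{N+1}}}\bigr)\prod_{l=j+1}^N
u_{i_l}\bigl(z^{p^{k_l}}\bigr).
\]
For $j=0$ this is $Q[g]$, and for $j=N$ it has valuation $v(c_{\mathbf i})$.
Let $j\ge1$ and $x=z^{p^{k_j}}$. Then $Y_{i_1,\ldots,i_j}$ is a series in
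$x^p$, and
\[
Y_{i_1,\ldots,i_{j-1}}=\sum_{i_j}u_{i_j}(x)\,Y_{i_1,\ldots,i_j}.
\]
Applying~\eqref{peel} for $j=1,\ldots,N$, and then~\eqref{indep}, we obtain
\[
v\bigl(Q[g]\bigr)\le\min_{\mathbf i}v(c_{\mathbf i})+N\delta\le DJ+N\delta .
\qedhere
\]
\end{proof}

\section{The Euler factors}

We prove the Main Theorem. Let $(a_n)$ be admissible, with $|a_n|\le n^A$, and
let $(b_n)$ be its Dirichlet inverse, so that $1/E_p(X)=\sum_kb_{p^k}X^k$. The
recurrence $b_{p^k}=-\sum_{i=1}^ka_{p^i}b_{p^{k-i}}$ shows, by induction, that
the $b_{p^k}$ are integers with
\begin{equation}\label{bsize}
|b_{p^k}|\le2^kp^{Ak}\le p^{(A+1)k}.
\end{equation}
In particular, $(b_n)$ is admissible too.

Assume that $f$ is D-algebraic, take $\kappa$ from Theorem~\ref{thm-mult}, and
fix
\[
N=8\kappa^2+1 .
\]
Let $p$ be a prime such that $b_{p^k}\ne0$ for at least $N$ values of $k\le p$.
We derive a contradiction when $p$ is large in terms of $A$ and $\kappa$. Set
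\[
D=\bigl\lfloor p^{1/\kappa}/N\bigr\rfloor,\qquad \ell=p^3 .
\]
For large $p$ we have $D\ge1$. We also have $ND\le(ND)^\kappa\le p$. Let $g$ be
the $p$-depletion of~$f$.

On the one hand, $(N+\ell^2p)D\le p+p^8/N\le p^8$, whereas
\[
\binom{N+D}{N}\ge\frac{(D+1)^N}{N!}\ge\frac{p^{8\kappa+1/\kappa}}{N^N\,N!}.
\]
So~\eqref{count} holds for large $p$. Theorem~\ref{thm-cong} provides a
primitive $Q\in\Z[y_0,\ldots,y_{N-1}]$ of degree at most $D$ such that
\begin{equation}\label{lower}
v\bigl(Q[g]\bigr)\ge p^3 .
\end{equation}

On the other hand, let $k_1<\cdots<k_N\le p$ be the first $N$ values of $k$
with $b_{p^k}\ne0$. Put $e_j=b_{p^{k_j}}$ and $k_{N+1}=k_N+1$.
By~\eqref{hecke}, the series $g$ has the form required in
Theorem~\ref{thm-sep}, the terms with $k>k_N$ being collected in $t$.
By~\eqref{bsize}, $v(e_j)\le(A+1)p$. Hence
\begin{equation}\label{upper}
v\bigl(Q[g]\bigr)\le ND(A+N+1)p+ND(A+N+2)p\le2(A+N+2)\,p^2 .
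\end{equation}

The bounds~\eqref{lower} and~\eqref{upper} are incompatible for large $p$.
Thus there is a $p_0$ such that, for every prime $p\ge p_0$, at most
$8\kappa^2$ of the numbers $b_{p^k}$ with $k\le p$ are nonzero. The Main
Theorem holds with $C=\max(8\kappa^2,p_0)$.\qed

\begin{note}
Finitely many Euler factors may well have zeros. If $f$ is D-algebraic, then
so is $f(z)+f(z^2)$, and this operation multiplies $E_2$ by $1+X$. The
requirement of infinitely many primes in Proposition~\ref{prop-zero} is
therefore necessary. The set of these primes can be arbitrarily sparse.
\end{note}

\section{The M\"obius function and its relatives}

To prove Proposition~\ref{prop-zero}, let $m$ bound the degrees of the $U_p$
and $V_p$. For each prime in question, $U_p(0)\ne0$ and
\[
U_p(X)\sum_{k\ge0}b_{p^k}X^k=V_p(X).
\]
So, for $k>m$, the number $b_{p^k}$ is a linear combination of the $m$
preceding ones. If $b_{p^k}$ vanished for $m$ consecutive values of $k\ge1$,
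it would vanish for all later ones. Then $U_p$ would divide $V_p$, contrary to
the assumption. Hence at least $\lfloor p/m\rfloor$ of the $b_{p^k}$ with
$k\le p$ are nonzero. This number is unbounded, so $f$ is hypertranscendental
by the Main Theorem.\qed

\smallskip

The following sequences are admissible, and their Euler factors are displayed
in lowest terms. All their generating functions are therefore
hypertranscendental. The first three lines prove Proposition~\ref{prop-mu}. As
usual, $d(n)$ counts the divisors of $n$, and $\omega(n)$ counts its distinct
prime factors.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Sequence & Euler factor $E_p(X)$\\
\hline
M\"obius function $\mu(n)$ & $1-X$\\
Euler's totient $\varphi(n)$ & $(1-X)/(1-pX)$\\
indicator of $k$-free numbers, $k\ge2$ & $1+X+\cdots+X^{k-1}$\\
indicator of powerful numbers & $(1-X+X^2)/(1-X)$\\
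Jordan's totient $J_k(n)$, $k\ge1$ & $(1-X)/(1-p^kX)$\\
Dedekind's function $\psi(n)$ & $(1+X)/(1-pX)$\\
radical $\prod_{p\mid n}p$ & $(1+(p-1)X)/(1-X)$\\
$c^{\omega(n)}$, $c\in\Z\setminus\{0,1\}$ & $(1+(c-1)X)/(1-X)$\\
$d(n^2)$ & $(1+X)/(1-X)^2$\\
$d(n)^2$ & $(1+X)/(1-X)^3$\\
$\sigma(n)^2$ & $(1+pX)/\bigl((1-X)(1-pX)(1-p^2X)\bigr)$\\
$\sum_{k=1}^n\gcd(k,n)$ & $(1-X)/(1-pX)^2$\\
\hline
\end{tabular}
\end{center}

\smallskip

Division by $1-z$ extends the conclusion to partial sums, such as the Mertens
function and the lengths of the Farey sequences. Here are three more
consequences.

\begin{itemize}
\item[---] An admissible sequence supported on the $k$-free integers has a
D-algebraic generating function if and only if it is eventually zero. Indeed,
its Euler factors are polynomials of degree less than $k$, and
Proposition~\ref{prop-zero} forces all but finitely many of them to equal~$1$.

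\item[---] Suppose that all the Euler factors of an admissible sequence equal
one series $E(X)$, rational or not. By the Main Theorem, the generating
function is hypertranscendental whenever $1/E$ is not a polynomial. This covers
the number of abelian groups of order $n$, for which
$1/E=\prod_{k\ge1}(1-X^k)$.

\item[---] Let $(c_n)$ be admissible, with Euler factors $E_p$, and let
$\Pi(z)=\prod_{n\ge1}(1-z^n)^{-c_n}$. The coefficients $\sum_{m\mid n}mc_m$ of
$\theta\Pi/\Pi$ form an admissible sequence with Euler factors
$E_p(pX)/(1-X)$. If $\Pi$ is D-algebraic, so is $\theta\Pi/\Pi$. It follows
that the generating functions of partitions into squarefree parts and of
partitions into powerful parts are hypertranscendental, and so is
$\prod(1-z^n)^{-\varphi(n)}$. The generating function of all partitions is, by
contrast, D-algebraic.
\end{itemize}

\section{Dirichlet inverses}

We prove Proposition~\ref{prop-inv}. Suppose that $(a_n)$ and its inverse
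$(b_n)$ both have D-algebraic generating functions. Both are admissible. By the
Main Theorem, there is an integer $C$ such that, for every $p$, each of $E_p$
and $1/E_p$ has at most $C$ nonzero coefficients in degrees up to $p$. Put
$c=2^{-2C-1}$. We claim that
\begin{equation}\label{vanish}
a_{p^k}=0\qquad\text{for }1\le k\le cp .
\end{equation}

Let $k$ be in this range. The $2C+1$ disjoint intervals $(2^ik,2^{i+1}k]$, for
$0\le i\le2C$, lie in $[1,p]$. One of them, say $(m,2m]$, contains no exponent
of $E_p$ or of $1/E_p$. Truncate these two series after degree $m$. The
resulting polynomials have a product of degree at most $2m$ that is congruent
to $1$ modulo $X^{2m+1}$. The product is thus equal to $1$, and both
polynomials are constant. Since $k\le m$, this proves~\eqref{vanish}.

Consequently, for every $\epsilon>0$,
\[
\sum_{a_n\ne0}n^{-\epsilon}\le\prod_p\Bigl(1+\sum_{k>cp}p^{-k\epsilon}\Bigr)
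<\infty .
\]
If infinitely many $a_n$ were nonzero, the left side would diverge for
$\epsilon=1/\kappa$, by~\eqref{gaps}. So there is a largest $n$ with
$a_n\neq0$. By symmetry, there is a largest $n'$ with $b_{n'}\neq0$. The
Dirichlet convolution of the two sequences takes the nonzero value $a_nb_{n'}$
at $nn'$. Hence $nn'=1$, and $(a_n)=(1,0,0,\ldots)$.\qed

\section{Conclusion}

A differential equation for $\sum a_nz^n$ relates the additive convolutions of
the sequence. We have seen that it also constrains the Euler product. We end
with the scope and the limits of this constraint.

\medskip
{\bf 1. \emph{Depletions}.}
Theorem~\ref{thm-cong} holds for every nonconstant D-algebraic series with
integer coefficients, multiplicative or not, and whatever its growth. It gives
a test that needs no asymptotic information: a series is hypertranscendental
if its depletions violate these congruences for every $\kappa$.
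Multiplicativity served only to provide the formula~\eqref{hecke} for the
depletion.

\medskip
{\bf 2. \emph{Hadamard products}.}
Holonomic series are closed under termwise products. D-algebraic series are
not, and the table shows that $\sum\sigma(n)z^n$ already has a
hypertranscendental termwise square. The same is true of $\sum\tau(n)z^n$. With
$\alpha+\beta=\tau(p)$ and $\alpha\beta=p^{11}$, the Euler factor of
$\tau(n)^2$ is
\[
\frac{1+p^{11}X}{(1-\alpha^2X)(1-p^{11}X)(1-\beta^2X)} .
\]
The numerator cancels only when $\tau(p)=0$. Ramanujan's congruence
$\tau(p)\equiv1+p^{11}\pmod{691}$ excludes this for the infinitely many primes
$p\equiv1\pmod{691}$, so Proposition~\ref{prop-zero} applies.

\medskip
{\bf 3. \emph{Polynomial Euler products}.}
The Main Theorem is a necessary condition and stops short of a classification.
It says nothing when the $1/E_p$ are polynomials of bounded degree. In
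particular, we have not settled the case of Liouville's function, for which
$1/E_p=1+X$. We expect that an admissible sequence has a D-algebraic generating
function only if some $\theta^kf$ is a rational function or a quasimodular form
of integral or half-integral weight. Among sequences whose Euler factors are
rational of bounded degree, Proposition~\ref{prop-zero} reduces this conjecture
to those for which almost every $1/E_p$ is a polynomial.

\end{document}
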